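\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\median}{median}

\title{A Few Shifts Suffice for Fourier Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

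\begin{document}
\maketitle

\begin{abstract}
We revisit the task of reconstructing a $k$-Fourier-sparse signal, with arbitrary frequencies in $[-F,F]$, from noisy samples in $[0,T]$. Song, Sun, Weinstein, and Zhang (FOCS 2023) solved it with $\wt O(k^4)$ samples, $\wt O(k^{4\omega})$ time, and output sparsity $\wt O(k^4)$. We give a short proof of their theorem, in which every $4$ can be replaced by $3$. It rests on three observations:
\begin{itemize}
\item In the Gram--Schmidt basis of $k$ tones, differentiation is triangular and within $O(k^2/T)$ of its diagonal.
\item Consequently, the only tones that matter are those that lie, on a short window, close to the span of $\wt O(k)$ shifts of the observed signal.
\item One row of a projection matrix turns each such tone into a large Fourier coefficient of a bounded periodic function, and such coefficients are easy to find.
\end{itemize}
The proof needs no time-domain filter, extrapolation bound, or clustering of frequencies. It quotes only two known pointwise inequalities for exponential sums and the matrix Chernoff bound.
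\end{abstract}

\section{Introduction}

Recovering a sum of a few pure tones from samples is a basic task of signal processing, as old as Prony's method. Under noise, frequencies closer than the inverse length of the observation window cannot in general be resolved \cite{moi15}. Chen, Kane, Price, and Song \cite{ckps16} showed that the \emph{signal} can nevertheless be learned. In this \emph{Fourier interpolation} problem, we may query $x(t)=x^*(t)+g(t)$ at any $t\in[0,T]$, where $g$ is arbitrary noise and
\[
x^*(t)=\sum_{j=1}^k v_je^{2\pi\ii f_jt},\qquad v_j\in\C,\quad f_j\in[-F,F].
\]
We must output a Fourier-sparse signal that is close to $x^*$ in the norm $\|w\|_T^2:=\frac1T\int_0^T|w(t)|^2\dd t$.

Song, Sun, Weinstein, and Zhang \cite{sswz23} lowered the cost of the algorithm of \cite{ckps16} to $\wt O(k^4)$ samples. Their proof is long, largely because it multiplies $x$ by one high-precision filter, convolves it with another, and must then control the resulting signals pointwise. We replace this machinery by linear algebra and prove the following.

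\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
{\bf References}&{\bf Samples}&{\bf Time}&{\bf Accuracy $\delta$}\\\hline
\cite{ckps16}&$\wt O(k^{51})$&$\wt O(k^{10\omega+40})$&any, at cost $\poly\log(1/\delta)$\\\hline
\cite{sswz23}&$\wt O(k^{4})$&$\wt O(k^{4\omega})$&any, at cost $\poly\log(1/\delta)$\\\hline
\cite{ccsw26a,zha26}&$\wt O(k^{3})$&$\wt O(k^{3\omega})$&stated for constant $\delta$\\\hline
\cite{ccsw26b}&$\wt O(k)$&$\wt O(k)$&stated for constant $\delta$\\\hline
Theorem~\ref{thm:main}&$\wt O(k^{3})$&$\wt O(k^{3\omega})$&any, at cost $\poly\log(1/\delta)$\\\hline
\end{tabular}
\caption{Polynomial-time interpolation algorithms. Here $\omega$ is the matrix multiplication exponent, and $\wt O$ hides polylogarithmic factors.}
\end{table}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $x=x^*+g$, where $x^*$ is $k$-Fourier-sparse with frequencies in $[-F,F]$, and let $\delta,\rho\in(0,1/2)$. There is an algorithm that takes
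\[
k^3\log(FT)\cdot\poly\log(k,1/\delta,1/\rho)
\]
samples of $x$ in $[0,T]$, runs in time
\[
k^{3\omega}\log(FT)\cdot\poly\log(k,1/\delta,1/\rho),
\]
and returns a $k^3\cdot\poly\log(k/\delta)$-Fourier-sparse signal $y$, with frequencies in $[-F,F]$, such that with probability at least $1-\rho$,
\[
\|y-x^*\|_T\lesssim\|g\|_T+\delta\|x^*\|_T.
\]
\end{theorem}

This contains Theorem 1.1 of \cite{sswz23}, which has $k^4$ and $k^{4\omega}$ in place of $k^3$ and $k^{3\omega}$. It also avoids the extra factor $\log\log(FT)$ in the formal version of that theorem. Our contribution is the proof; we claim no record for the exponent of $k$.

\subsection{Related works}

\paragraph{Interpolation without a frequency gap}
The algorithm of \cite{sswz23} refines the filter-and-hash framework of \cite{ckps16}, using a filter and a growth bound of Chen and Price \cite{cp19b}. Cai, Chen, Shao, and Wang \cite{ccsw26a} added a finer analysis of frequency clusters to this framework. They reached $\wt O(k^3)$ samples under an extrapolation conjecture, which Zhang \cite{zha26} proved. Later they reached $\wt O(k)$ samples and time \cite{ccsw26b}, by showing that $x^*$ is compressible in a Haar--Fourier basis and calling a discrete sparse Fourier transform. The output of that algorithm is sparse in the Haar--Fourier basis. Both \cite{ccsw26a} and \cite{ccsw26b} treat the accuracy as a fixed constant and allow $\poly\log(FT)$ factors. We use no result from \cite{ckps16,cp19b,sswz23,ccsw26a,zha26,ccsw26b}.

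\paragraph{Sources of our tools}
Looking for tones near a subspace built from the data is the principle of Prony's method and of MUSIC \cite{sch86}. A triangular differentiation matrix underlies the $L_2$ Markov inequalities for M\"untz polynomials \cite{bez94,erd17}. Lemma~\ref{lem:move} is a relative of the frequency-shifting lemma of \cite{ccsw26a}. Weighted sampling and regression follow \cite{cp19a}. The row of the projection matrix in Lemma~\ref{lem:row} is the unregularized Vovk--Azoury--Warmuth predictor \cite{vov01,aw01}, and we analyze it by a leave-one-out argument in the style of \cite{fw02}. Averaging over a random progression with a guessed phase comes from Goldreich and Levin \cite{gl89} and from discrete sparse Fourier algorithms such as \cite{ggims02}. Search with backtracking is due to \cite{frpu94}. The final boosting step is the min-of-medians rule used in \cite{sswz23}.

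\section{Technical Overview}

\subsection{High-level approach}
Take $T=1$. As in earlier work, there are two stages. \emph{Frequency estimation} finds $\wt O(k)$ intervals of length $O(k^2)$ that contain the frequencies we need. \emph{Signal estimation} places $\wt O(k^2)$ frequencies in each interval and fits them to $x$ by least squares.

\subsection{Our techniques for frequency estimation}

\paragraph{Which frequencies do we need?}
Choose $m=\wt O(k)$ random times $t_i$ and a window length $\ell=\Theta(k^{-2})$. Let $\cX$ be the span of the functions $s\mapsto x(t_i+\ell s)$ on $[0,1]$. Call $f$ \emph{visible} if $e^{2\pi\ii f\ell s}$ is close to $\cX$. For the analysis, orthonormalize the tones of $x^*$, taking the visible ones first. In this basis a short shift is triangular and nearly diagonal, so it essentially multiplies the $j$-th coordinate of $x^*$ by $e^{2\pi\ii f_j\ell s}$. As a function of $s$, that coordinate lies in $\cX$ up to noise. Hence the coordinates at the invisible frequencies are together of size $O(\|g\|_T)$ (Lemma~\ref{lem:visible}).

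\paragraph{How do we find them?}
Visibility depends only on the space $\cX$. A weak tone and a tone $1/\delta$ times stronger look alike there, which is why high-precision filters are unnecessary. Restrict $\cX$ to $O(m)$ random points and one variable point $s$, and take the row indexed by $s$ of the orthogonal projector onto the result. This is a function of $s$, bounded by $1$, and each visible frequency gives it a Fourier coefficient of size $\Omega(m^{-1/2})$ with constant probability (Lemma~\ref{lem:row}). A plain average isolates that coefficient, and we read off its integer index bit by bit.

\subsection{Our techniques for Fourier interpolation}
The orthonormal basis solves a linear differential equation whose matrix is within $O(k^2)$ of any diagonal matrix of estimated frequencies. Picard iteration therefore expresses it, up to error $\delta$, through $O(k^2+\log(1/\delta))$ known tones per interval (Lemma~\ref{lem:move}).

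\section{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:energy} quotes the two pointwise inequalities and derives the triangular form, and Section~\ref{sec:sampling} treats sampling. Section~\ref{sec:visible} shows that the visible frequencies suffice, and Section~\ref{sec:freq} locates them. Section~\ref{sec:recon} proves Theorem~\ref{thm:main} and ends with the complete algorithm.

\appendix

\section{Preliminaries}\label{sec:prelim}

Replacing $x(t)$ by $x(Tt)$ and $F$ by $FT$, we assume $T=1$. We take $F>0$ and $k\ge2$, and read $\log(FT)$ as $\log(2+FT)$. By allowing zero coefficients, we assume that $x^*$ has exactly $k$ distinct frequencies. The noise is a square-integrable function fixed before the algorithm runs, and queries may depend on earlier answers. Time counts exact operations on real numbers, including elementary functions, rounding, and uniform random draws. Multiplying two $n\times n$ matrices costs $O(n^\omega)$. The symbol $\lesssim$ hides an absolute constant.

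We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the operator norm of a matrix. For a scalar- or vector-valued function $u$, a real $f$, an integer $q$, and a finite set $A\subset\R$, let
\[
\|u\|^2:=\int_0^1|u|^2,\qquad e_f(t):=e^{2\pi\ii ft},\qquad \wh u(q):=\int_0^1u\,\overline{e_q},\qquad V_A:=\spn\{e_f:f\in A\}.
\]
Inner products and distances of functions are those of $L^2[0,1]$. Throughout,
\begin{equation}\label{eq:params}
K:=6k^2,\qquad \eps:=1/40,\qquad \ell:=\eps/(4K).
\end{equation}

\begin{lemma}[Matrix Chernoff bound, {\cite[Theorem 1.1]{tro12}}]\label{lem:chernoff}
Let $Y$ be a sum of independent random positive semidefinite $d\times d$ matrices, each of norm at most $b$, and let $\lambda=\lambda_{\min}(\E Y)$. Then $\Pr[\lambda_{\min}(Y)\le\lambda/2]\le d\,e^{-\lambda/(8b)}$.
\end{lemma}

\section{Energy Bounds and the Triangular Form}\label{sec:energy}

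We quote two facts about exponential sums; \cite{sswz23} quotes the same two. The first is due to K\'os \cite{kos08}, and holds with $(\pi/2)^2$ in place of $3$ by \cite[Theorem 2.3]{erd17}. The second is the case $p=2$ of the theorem of Borwein and Erd\'elyi \cite{be06}.

\begin{theorem}[Energy bounds]\label{thm:energy}
If $|A|\le d$ and $v\in V_A$, then
\[
|v(t)|^2\le3d^2\|v\|^2\quad(0\le t\le1),\qquad\qquad |v(t)|^2\le\frac{2d}{\min\{t,1-t\}}\|v\|^2\quad(0<t<1).
\]
\end{theorem}

We write an orthonormal basis of $V_A$ as a row vector $\Phi=(\phi_1,\phi_2,\dots)$, so that $\|\Phi c\|=|c|$ for every column vector $c$. Since $|\Phi(t)|=\max_{|c|=1}|\Phi(t)c|$, Theorem~\ref{thm:energy} gives
\begin{equation}\label{eq:Phi}
|\Phi(t)|^2\le3d^2\qquad\text{and}\qquad|\Phi(t)|^2\le2d/\min\{t,1-t\}.
\end{equation}

The next lemma is the only further structure we need.

\begin{lemma}[Triangular form]\label{lem:tri}
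Let $f_1,\dots,f_r$ be distinct reals in any order, with $r\le k$. Let $\Phi$ be the Gram--Schmidt orthonormalization of $e_{f_1},\dots,e_{f_r}$, and let $\Lambda=\diag(2\pi\ii f_j)$. Then $\Phi'=\Phi D$ for an upper triangular matrix $D$ with $\|D-\Lambda\|\le K$. Moreover, for $s\ge0$,
\[
\Phi(t+s)=\Phi(t)e^{sD}\qquad\text{and}\qquad\|e^{sD}-e^{s\Lambda}\|\le e^{sK}-1.
\]
\end{lemma}
\begin{proof}
The function $\phi_j'-2\pi\ii f_j\phi_j$ has no $e_{f_j}$ term, so it lies in $\spn\{\phi_1,\dots,\phi_{j-1}\}$. Hence $\Phi'=\Phi D$, where $N:=D-\Lambda$ is strictly upper triangular. For $i<j$ we have $\phi_j\perp\phi_i'$, so integration by parts gives
\[
N_{ij}=\langle\phi_j',\phi_i\rangle=\phi_j(1)\overline{\phi_i(1)}-\phi_j(0)\overline{\phi_i(0)}.
\]
The Frobenius norm of $N$ is thus at most $|\Phi(1)|^2+|\Phi(0)|^2$, which is at most $K$ by Eq.~\eqref{eq:Phi}.

Solving $\Phi'=\Phi D$ gives the formula for $\Phi(t+s)$. Finally, let $Y(s)=e^{-s\Lambda}e^{sD}$, so that $Y(0)=I$ and $Y'=e^{-s\Lambda}Ne^{s\Lambda}Y$. Since $e^{s\Lambda}$ is unitary, $\|Y'\|\le K\|Y\|$. Gr\"onwall's inequality gives $\|Y(s)\|\le e^{sK}$, and hence $\|e^{sD}-e^{s\Lambda}\|=\|Y(s)-I\|\le e^{sK}-1$.
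\end{proof}

\section{Empirical Energy Estimation}\label{sec:sampling}

Both stages of the algorithm use the same sampling scheme. It avoids the ends of $[0,1]$, which leaves room for short shifts.

\begin{definition}[$d$-sample]
For $d\ge1$, let $\tau_d=1/(12d^2)$ and $Z_d=2\ln(6d^2)$, so that $\mu(t)=1/(Z_d\min\{t,1-t\})$ is a probability density on $[\tau_d,1-\tau_d]$. A \emph{$d$-sample} $S$ consists of $m=\lceil32dZ_d\ln(100d)\rceil$ independent points $t_1,\dots,t_m$ drawn from $\mu$. We put
\[
\|w\|_S^2:=\frac1m\sum_{i=1}^m\frac{|w(t_i)|^2}{\mu(t_i)}.
\]
\end{definition}

\begin{lemma}[Sampling]\label{lem:sample}
Let $S$ be a $d$-sample.
\begin{enumerate}
\item[(a)] For each fixed $w$, we have $\E\|w\|_S^2=\int_{\tau_d}^{1-\tau_d}|w|^2$.
\item[(b)] For each fixed $A$ with $|A|\le d$, with probability at least $0.99$, all $v\in V_A$ satisfy $\|v\|\le2\|v\|_S$.
\end{enumerate}
\end{lemma}
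\begin{proof}
Part (a) is immediate. For (b), let $\Phi$ be an orthonormal basis of $V_A$ and let $Y=\sum_i\Phi(t_i)^*\Phi(t_i)/\mu(t_i)$, so that $c^*Yc=m\|\Phi c\|_S^2$. By Eq.~\eqref{eq:Phi}, each summand has norm at most $2dZ_d$. By (a) and Eq.~\eqref{eq:Phi}, $\lambda_{\min}(\E Y)\ge m(1-2\tau_d\cdot3d^2)=m/2$. Lemma~\ref{lem:chernoff} now gives $\lambda_{\min}(Y)\ge m/4$, except with probability $d\,e^{-m/(32dZ_d)}\le0.01$.
\end{proof}

\section{Visible Frequencies}\label{sec:visible}

This section defines the frequencies that we look for, and shows that the others can be discarded. From now on $S=\{t_1,\dots,t_m\}$ is a $k$-sample, so $m=O(k\log^2k)$.

\begin{definition}[Visible frequency]
For $s\in[0,1]$ let $x_i(s):=x(t_i+\ell s)$; these values can be queried because $\ell\le\tau_k$. Let $\cX:=\spn\{x_1,\dots,x_m\}$. A frequency $f$ is \emph{visible} if $\dist(e_{\ell f},\cX)\le\eps$.
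\end{definition}

\begin{lemma}[Visible frequencies suffice]\label{lem:visible}
Let $A$ be the set of visible frequencies of $x^*$. With probability at least $0.98$ over $S$, we have $\dist(x^*,V_A)\le1600\|g\|$.
\end{lemma}
\begin{proof}
Let $V$ be the span of all $k$ tones of $x^*$. By Lemma~\ref{lem:sample} and Markov's inequality, with probability at least $0.98$,
\begin{equation}\label{eq:goodS}
\|v\|\le2\|v\|_S\quad\forall v\in V,\qquad\text{and}\qquad\int_0^1\|g(\cdot+\ell s)\|_S^2\dd s\le100\|g\|^2.
\end{equation}
Fix such an $S$. Number the frequencies so that $A=\{f_1,\dots,f_r\}$, and apply Lemma~\ref{lem:tri} to $f_1,\dots,f_k$. Write $x^*=\Phi c$, and let $\wt c$ be $c$ with its first $r$ entries set to zero. Then $\dist(x^*,V_A)=|\wt c|$.

For a function $w$, let $Qw$ be the vector $b\in\C^k$ that minimizes $\|w-\Phi b\|_S$. It is unique by Eq.~\eqref{eq:goodS}, and it is linear in $w(t_1),\dots,w(t_m)$. Also $Q(\Phi b)=b$, and $|Qw|\le2\|\Phi Qw\|_S\le2\|w\|_S$. Since $x^*(\cdot+\ell s)=\Phi e^{\ell sD}c$, we get
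\[
\zeta(s):=Q[x(\cdot+\ell s)]=e^{\ell sD}c+\eta(s),\qquad\text{where}\quad\eta(s):=Q[g(\cdot+\ell s)].
\]
Each coordinate $\zeta_j$ belongs to $\cX$ by linearity, and $\|\eta\|\le20\|g\|$ by Eq.~\eqref{eq:goodS}.

Let $j>r$. As $e^{\ell sD}$ is upper triangular, $(e^{\ell sD}c)_j=(e^{\ell sD}\wt c)_j$. Therefore
\begin{equation}\label{eq:coord}
\zeta_j(s)-c_je_{\ell f_j}(s)=\big((e^{\ell sD}-e^{\ell s\Lambda})\wt c+\eta(s)\big)_j.
\end{equation}
We conclude that
\[
\eps|\wt c|\le\Big(\sum_{j>r}\|\zeta_j-c_je_{\ell f_j}\|^2\Big)^{1/2}\le(e^{\ell K}-1)|\wt c|+\|\eta\|\le\frac\eps2|\wt c|+20\|g\|,
\]
where the first step holds because $\zeta_j\in\cX$ and $f_j$ is not visible, the second step uses Eq.~\eqref{eq:coord} and Lemma~\ref{lem:tri}, and the third step uses $\ell K=\eps/4$. Hence $|\wt c|\le40\|g\|/\eps=1600\|g\|$.
\end{proof}

\section{Frequency Estimation}\label{sec:freq}

In this section $S$ is fixed, and we use nothing about $x_1,\dots,x_m$ except that we can query them. We pass from a visible frequency to a large Fourier coefficient (Section~\ref{sec:row}), isolate the coefficient (Section~\ref{sec:hash}), and find its index (Section~\ref{sec:search}). Section~\ref{sec:all} combines these steps.

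\subsection{From a subspace to a bounded function}\label{sec:row}

Let $n=40m$. For $s_0,\dots,s_n\in[0,1)$, let $P$ be the orthogonal projector of $\C^{n+1}$ onto
\[
\{(\zeta(s_0),\dots,\zeta(s_n)):\zeta\in\cX\}.
\]
Draw $s_1,\dots,s_n$ independently and uniformly, regard $s_0$ as a variable, and define
\begin{equation}\label{eq:u}
u(s_0):=(P_{01},\dots,P_{0n})\in\C^n,
\end{equation}
extended to $\R$ with period $1$. A row of an orthogonal projector has norm at most $1$, so $|u|\le1$.

\begin{lemma}[Large coefficient]\label{lem:row}
Let $f$ be visible, and let $q\in\Z$ satisfy $|q-\ell f|\le1/2$. With probability at least $1/2$ over $s_1,\dots,s_n$, we have $|\wh u(q)|\ge1/(2\sqrt n)$.
\end{lemma}
\begin{proof}
Let $s_0$ be uniform and independent as well, and put $w=(e_{\ell f}(s_j))_{j=0}^n$. Then
\begin{equation}\label{eq:loo}
e_{\ell f}(s_0)-\sum_{j=1}^nw_ju_j(s_0)=(w-Pw)_0+P_{00}w_0.
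\end{equation}
Choose $\zeta\in\cX$ with $\|e_{\ell f}-\zeta\|\le\eps$. Since $Pw$ is the closest point to $w$ in the range of $P$, we have $\E|w-Pw|^2\le\E\sum_{j=0}^n|w_j-\zeta(s_j)|^2\le(n+1)\eps^2$. The points $s_0,\dots,s_n$ are exchangeable, so
\[
\E|(w-Pw)_0|^2=\frac{\E|w-Pw|^2}{n+1}\le\eps^2\qquad\text{and}\qquad\E P_{00}=\frac{\E\operatorname{tr}P}{n+1}\le\frac m{n+1}\le\eps.
\]
Thus Eq.~\eqref{eq:loo} has expected modulus at most $2\eps$. By Markov's inequality, with probability at least $1/2$ over $s_1,\dots,s_n$, the function $\sum_{j\ge1}w_ju_j$ is within $4\eps$ of $e_{\ell f}$ in $L^1[0,1]$. In that case
\[
\sqrt n\,|\wh u(q)|\ge\Big|\sum_{j=1}^nw_j\wh u_j(q)\Big|\ge|\langle e_{\ell f},e_q\rangle|-4\eps\ge\frac2\pi-\frac1{10}\ge\frac12,
\]
where the first step is Cauchy--Schwarz, and the third step uses $\frac{\sin\pi\gamma}{\pi\gamma}\ge\frac2\pi$ for $|\gamma|\le\frac12$.
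\end{proof}

\subsection{Frequency isolation}\label{sec:hash}

Let $B=2\cdot10^6n$. Draw $h,\theta\in[0,1)$ independently and uniformly, and define
\begin{equation}\label{eq:z}
z(s):=\frac1B\sum_{b=0}^{B-1}e^{-2\pi\ii b\theta}\,u(s+bh).
\end{equation}

\begin{lemma}[Isolation]\label{lem:hash}
Fix $u$ with $|u|\le1$ and $|\wh u(q)|\ge1/(2\sqrt n)$. With probability at least $1/(2B)$ over $h$ and $\theta$,
\begin{equation}\label{eq:pure}
\|z-a\,e_q\|^2\le10^{-5}|a|^2\qquad\text{for some nonzero }a\in\C^n.
\end{equation}
\end{lemma}
\begin{proof}
Let $G=\frac1B\sum_{b=0}^{B-1}e_b$, and let $\alpha\in[-\frac12,\frac12)$ be $qh-\theta$ modulo $1$. Then $\alpha$ is uniform and independent of $h$, and
\[
\wh z(p)=G(\alpha+(p-q)h)\,\wh u(p)\qquad\forall p\in\Z.
\]
With probability $1/B$ we have $|\alpha|\le1/(2B)$; fix such an $\alpha$. Then $|G(\alpha)|=\big|\frac{\sin\pi B\alpha}{B\sin\pi\alpha}\big|\ge\frac2\pi$, so $a:=\wh z(q)$ satisfies $|a|^2\ge1/(\pi^2n)$. For $p\ne q$, the point $\alpha+(p-q)h$ is uniform modulo $1$. By Parseval's identity,
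\[
\E_h\|z-a\,e_q\|^2=\|G\|^2\sum_{p\ne q}|\wh u(p)|^2\le\frac1B.
\]
So with probability at least $1/2$ over $h$, we have $\|z-a\,e_q\|^2\le2/B\le10^{-5}|a|^2$.
\end{proof}

\subsection{Locating a single tone}\label{sec:search}

We determine $q$ starting from its least significant bit. Backtracking spares us a union bound over the bits.

\begin{lemma}[Bit search]\label{lem:search}
There is a procedure \textsc{BitSearch}$(z,J)$ that evaluates a $1$-periodic function $z$ at $40J$ points, uses $O(nJ)$ further operations, and returns an integer. If Eq.~\eqref{eq:pure} holds and $|q|<2^{J-1}$, it returns $q$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
\textbf{A congruence test.} To test whether $q\equiv r\pmod{2^j}$, draw $s\in[0,1)$ and $\beta\in2^{-j}\{0,\dots,2^j-1\}$ uniformly, and check whether
\[
|z(s+\beta)-e_r(\beta)z(s)|<|z(s)|.
\]
Make five independent checks, and accept if all pass. By Eq.~\eqref{eq:pure} and Markov's inequality, with probability at least $0.99$ all ten points satisfy $|z-a\,e_q|\le0.1|a|$. Then, in each check, the left side is within $0.2|a|$ of $|e_{q-r}(\beta)-1|\,|a|$, and the right side is within $0.1|a|$ of $|a|$. So the check passes if $e_{q-r}(\beta)=1$, and it fails if $\operatorname{Re}e_{q-r}(\beta)\le0$, as $\sqrt2-0.2>1.1$.

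If $q\equiv r$, the first case always holds. Otherwise $e_{q-r}(\beta)$ is uniform on a group of roots of unity that contains $-1$, so the second case has probability at least $1/2$. The test therefore errs with probability at most $0.01+2^{-5}<0.05$.

\textbf{The search.} Keep a bit string $\sigma_0\cdots\sigma_{j-1}$, initially empty, with value $r=\sum_i\sigma_i2^i$. Call it \emph{correct} if $q\equiv r\pmod{2^j}$. In each of $2J$ steps, test both one-bit extensions. Move to an accepted extension if there is one; otherwise delete the last bit, if any. At the end, return the integer in $[-2^{J-1},2^{J-1})$ that is congruent to $r$ modulo $2^J$.

Let $j^*$ be the length of the longest correct prefix, and consider $\Psi=2j^*-j\le j^*$. Initially $\Psi=0$, and a step changes $\Psi$ by at most $1$. A step in which neither test errs increases $\Psi$, since it either extends a correct string correctly or shortens an incorrect one. The expected number of other steps is at most $0.2J$, so with probability at least $1/2$ there are at most $0.4J$ of them. Then at the end $j^*\ge\Psi\ge2J-0.8J\ge J$, and the output is $q$.
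\end{proof}

\subsection{Locating all visible frequencies}\label{sec:all}

A \emph{cell} is an interval of positive length of the form
\[
I_q:=\{f\in[-F,F]:|\ell f-q|\le1/2\},\qquad q\in\Z.
\]
The cells cover $[-F,F]$, have disjoint interiors, and have length at most $1/\ell$.

\begin{theorem}[Frequency estimation]\label{thm:freq}
For every $S$, we can compute a list $L$ of $O(k\log^3k)$ cells that, with probability at least $0.99$, covers all visible frequencies of $x^*$. This takes $O(k^3\log^7k\cdot\log(2+F))$ samples and $O(k^5\log^{11}k\cdot\log(2+F))$ time.
\end{theorem}
\begin{proof}
Let $J=\lceil\log_2(2+F)\rceil+1$. A \emph{trial} draws $s_1,\dots,s_n,h,\theta$, computes $q=\textsc{BitSearch}(z,J)$, and adds $I_q$ to $L$ if it is a cell. Run $\lceil8B\ln(100k)\rceil=O(m\log k)$ independent trials.

\textbf{Correctness.} Let $f$ be a visible frequency of $x^*$, and let $I_q$ be a cell containing it. Then $|q|<2^{J-1}$. By Lemmas~\ref{lem:row}, \ref{lem:hash}, and~\ref{lem:search}, a trial returns $q$ with probability at least $\frac12\cdot\frac1{2B}\cdot\frac12$. So all trials miss $q$ with probability at most $1/(100k)$. Take a union bound over $f$.

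\textbf{Complexity.} A trial spends $mn$ samples on the values $x_i(s_j)$ and evaluates $u$ at $40JB=O(mJ)$ points. Each evaluation takes $m$ new samples and, by Gram--Schmidt, $O(m^3)$ time. The totals are $O(m^3J\log k)$ samples and $O(m^5J\log k)$ time, where $m=O(k\log^2k)$.
\end{proof}

\section{Signal Reconstruction}\label{sec:recon}

We replace the unknown frequencies in the listed cells by known ones (Section~\ref{sec:move}), fit the signal (Section~\ref{sec:const}), and boost the success probability (Section~\ref{sec:boost}).

\subsection{Approximation by known frequencies}\label{sec:move}

Let $M=K+2\pi/\ell$ and $\kappa=\lceil2eM+\log_2(K/\delta)\rceil=O(k^2+\log(1/\delta))$.

\begin{lemma}[Moving the frequencies]\label{lem:move}
Let $L$ be a list of cells that covers a set $A$ of at most $k$ frequencies. Let $\Gamma$ consist of $\kappa$ distinct interior points of each cell of $L$. Then $\dist(v,V_\Gamma)\le\delta\|v\|$ for every $v\in V_A$.
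\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:tri} to $A=\{f_1,\dots,f_r\}$. For $1\le p\le\kappa$, let $\Gamma_p$ consist of the $p$-th chosen point of each cell; these sets are disjoint. Pick $\xi_{p,j}\in\Gamma_p$ in a cell that contains $f_j$, and let $\Lambda_p=\diag(2\pi\ii\xi_{p,j})_{j\le r}$. Then $\|D-\Lambda_p\|\le M$. Define row vectors $\Phi_0=0$ and
\[
\Phi_p'=\Phi_p\Lambda_p+\Phi_{p-1}(D-\Lambda_p),\qquad\Phi_p(0)=\Phi(0).
\]
For $\xi\ne\xi'$, every solution of $w'=2\pi\ii\xi w+e_{\xi'}$ is a combination of $e_\xi$ and $e_{\xi'}$. By induction, the entries of $\Phi_p$ therefore lie in $V_{\Gamma_1\cup\dots\cup\Gamma_p}$.

For $p\ge1$, the error $E_p=\Phi-\Phi_p$ satisfies $E_p'=E_p\Lambda_p+E_{p-1}(D-\Lambda_p)$ and $E_p(0)=0$. Hence
\[
|E_p(t)|=\Big|\int_0^tE_{p-1}(s)(D-\Lambda_p)e^{(t-s)\Lambda_p}\dd s\Big|\le M\int_0^t|E_{p-1}(s)|\dd s.
\]
Eq.~\eqref{eq:Phi} gives $|E_0|\le\sqrt K$ on $[0,1]$, so there
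\[
|E_\kappa|\le\sqrt K\,M^\kappa/\kappa!\le\sqrt K\,(eM/\kappa)^\kappa\le\sqrt K\,2^{-\kappa}\le\delta.
\]
For $v=\Phi c$, the signal $\Phi_\kappa c\in V_\Gamma$ is thus within $\delta|c|=\delta\|v\|$ of $v$.
\end{proof}

\subsection{Fourier interpolation with constant success probability}\label{sec:const}

\begin{theorem}[One run]\label{thm:const}
Let $d=k^3\log^3k\cdot\log(1/\delta)$. Procedure \textsc{OneRun} in Algorithm~\ref{alg:main} returns an $O(d)$-Fourier-sparse signal $y$ with frequencies in $[-F,F]$. Beyond the costs in Theorem~\ref{thm:freq}, it uses $O(d\log^2d)$ samples and $O(d^\omega\log^2d)$ time. With probability at least $0.95$, we have $\|y-x^*\|\lesssim\|g\|+\delta\|x^*\|$.
\end{theorem}
\begin{proof}
The procedure draws $S$, computes $L$ by Theorem~\ref{thm:freq}, and forms $\Gamma\subset[-F,F]$ as in Lemma~\ref{lem:move}. Then it draws a fresh $|\Gamma|$-sample $S'$ and returns the $y\in V_\Gamma$ that minimizes $\|x-y\|_{S'}$. (It returns $0$ if $\Gamma$ is empty or the minimizer is not unique.) We have $|\Gamma|\le\kappa|L|=O(d)$ and $|S'|=O(d\log^2d)$. Forming and solving the normal equations takes $O(d^\omega\log^2d)$ time.

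With probability at least $0.97$, the conclusions of Lemma~\ref{lem:visible} and Theorem~\ref{thm:freq} both hold. Apply Lemma~\ref{lem:move} to the orthogonal projection of $x^*$ onto $V_A$, whose norm is at most $\|x^*\|$. This gives a $v\in V_\Gamma$, fixed before $S'$ is drawn, with
\[
\|x^*-v\|\le1600\|g\|+\delta\|x^*\|.
\]
With probability at least $0.98$ over $S'$,
\[
\|y-v\|\le2\|y-v\|_{S'}\le2\|x-v\|_{S'}\le20\|x-v\|,
\]
where the first step is Lemma~\ref{lem:sample}(b), which also makes the minimizer unique, the second step holds because $y-v$ is the $\|\cdot\|_{S'}$-orthogonal projection of $x-v$ onto $V_\Gamma$, and the third step uses Lemma~\ref{lem:sample}(a) and Markov's inequality. (If $\Gamma$ is empty, then $y=v=0$.) Hence $\|y-x^*\|\le21\|x^*-v\|+20\|g\|$.
\end{proof}

\subsection{Main algorithm for Fourier interpolation}\label{sec:boost}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
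Let $y_1,\dots,y_R$ be the outputs of $R$ independent runs, where $R=\Theta(\log(1/\rho))$ is odd. Return a $y_i$ that minimizes $\median_j\|y_i-y_j\|$.

Let $\mathcal N$ be the error bound of Theorem~\ref{thm:const}, and call $y_j$ good if $\|y_j-x^*\|\le\mathcal N$. By Hoeffding's inequality, more than half of the $y_j$ are good with probability at least $1-\rho$. Then each good $y_i$ has median distance at most $2\mathcal N$, and so does the output. The output is therefore within $2\mathcal N$ of more than half of the $y_j$. One of these is good, so the error is at most $3\mathcal N$.

Each distance $\|y_i-y_j\|$ is computed in $O(d^2)$ time, without samples, from the closed form of $\langle e_f,e_{f'}\rangle$. The stated bounds now follow from Theorems~\ref{thm:freq} and~\ref{thm:const}, because $5\le3\omega$ and $F$ stands for $FT$.
\end{proof}

\begin{algorithm}[ht]
\caption{Fourier interpolation on $[0,1]$}\label{alg:main}
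\begin{algorithmic}[1]
\Procedure{OneRun}{$x,k,F,\delta$}
\State Draw a $k$-sample $S$; set $L\gets\emptyset$ and $J\gets\lceil\log_2(2+F)\rceil+1$ \Comment{Lemma~\ref{lem:visible}}
\For{$\lceil8B\ln(100k)\rceil$ trials}
\State Draw $s_1,\dots,s_n$, which define $u$ by Eq.~\eqref{eq:u} \Comment{Lemma~\ref{lem:row}}
\State Draw $h,\theta$, which define $z$ by Eq.~\eqref{eq:z} \Comment{Lemma~\ref{lem:hash}}
\State $q\gets\textsc{BitSearch}(z,J)$; add $I_q$ to $L$ if it is a cell \Comment{Lemma~\ref{lem:search}}
\EndFor
\State $\Gamma\gets\kappa$ equally spaced interior points of each cell of $L$ \Comment{Lemma~\ref{lem:move}}
\State Draw a $|\Gamma|$-sample $S'$ and \Return $\arg\min_{y\in V_\Gamma}\|x-y\|_{S'}$ \Comment{Theorem~\ref{thm:const}}
\EndProcedure
\Procedure{FourierInterpolation}{$x,k,F,\delta,\rho$}
\State $y_i\gets\textsc{OneRun}(x,k,F,\delta)$ for $i=1,\dots,R$
\State \Return a $y_i$ that minimizes $\median_j\|y_i-y_j\|$
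\EndProcedure
\end{algorithmic}
\end{algorithm}

\end{document}
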